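\documentclass{amsart}

\usepackage{amssymb,amsmath,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\vep}{\varepsilon}
\newcommand{\Goff}{G^{\mathrm{off}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Gr}{Gr}
\DeclarePairedDelimiter\abs{|}{|}
\DeclarePairedDelimiter\norm{\Vert}{\Vert}
\DeclarePairedDelimiter\brak{\langle}{\rangle}

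\begin{document}

\title[Wegner and Minami estimates without error terms]{Wegner and Minami estimates without error terms for random Landau Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Landau Hamiltonian on $L^2(\R^2)$, with field strength $B=h^{-1}$, perturbed by an Anderson-type potential whose single-site potential may change sign. We prove a Wegner estimate that is linear in the field, the area and the length of the energy interval. It holds down to distance $h$ from the Landau level for bounded potentials and down to distance $Ch^2$ for Lipschitz potentials, and both scales are sharp. For strong fields, disjoint supports and a single-site gap condition, we prove Minami estimates of every order for arbitrarily short intervals. The gap condition cannot simply be omitted, and without it we reduce the Minami estimate to the case of one site. These results remove the $O(h^3)$ errors from two theorems of Borthwick, Eswarathasan and Hislop.
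\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro.sec}

A random potential spreads each eigenvalue of the Landau Hamiltonian into a band. Estimates on the number of eigenvalues in a short subinterval of such a band enter the proofs of localization \cite{CH,Wang}, and they govern the regularity of the density of states and the local eigenvalue statistics. The usual proofs of these estimates need each random variable to act monotonically (Wegner) or through an operator of rank one (Minami). A sign-changing potential in the continuum has neither property.

Borthwick, Eswarathasan and Hislop \cite{BEH} recently obtained both estimates for strong fields, up to a semiclassical error in the length of the interval. The purpose of this article is to remove that error. We work with the exact operator and compare its eigenfunctions at two configurations that differ at only a few sites. This comparison takes the place of monotonicity and of the rank-one structure.

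\subsection{The random Landau model}

Let $B>1$ and $h:=B^{-1}$. The Landau Hamiltonian
\[
H_0:=(-i\nabla-A)^2,\qquad A(x):=\tfrac B2(x_2,-x_1),
\]
has the infinitely degenerate eigenvalues $B_n=(2n+1)B$, $n\ge0$. We fix $n$ throughout.

The single-site potential $v_0$ is real and measurable. Its translates $v_j:=v_0(\cdot-j)$ are assumed to satisfy $\sum_{j\in\Z^2}\abs{v_j}\le1$. Except in \S\ref{long.sec}, $v_0$ is supported in a disc $\abs x\le R$, with $R\ge1$. We call $v_0$ \emph{separated} if its support is a compact subset of $(-\frac12,\frac12)^2$. For a finite nonempty set $\Lambda\subset\Z^2$ let
\[
H_\omega:=H_0+V_\omega,\qquad V_\omega:=\sum_{j\in\Lambda}\omega_jv_j,
\]
where the $\omega_j\in[-1,1]$ are independent with a common density $g\in L^\infty[-1,1]$.

Since $\abs{V_\omega}\le1$, the spectrum lies in disjoint bands of half-width $1$ around the Landau levels, and it is discrete away from those levels. We measure energies from $B_n$ and write
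\[
N_\Lambda(I):=\tr 1_I(H_\omega-B_n),\qquad J_b:=\{\mu:\ b\le\abs\mu\le1\}.
\]
The counting function of the single-site operator $H_0+\omega_jv_j$ is denoted by $N_j(I)$. We abbreviate $[\mu-\delta,\mu+\delta]$ to $[\mu\pm\delta]$.

\subsection{Main results}

Let $I\subset J_{b_0}$ be an interval, with $b_0>0$ fixed. For $v_0\ge0$ and large $B$, Combes and Hislop \cite{CH} proved
\begin{equation}\label{ch.eq}
\bbP\big(N_\Lambda(I)\ge1\big)\le Ch^{-1}\abs\Lambda\abs I .
\end{equation}
Combes, Hislop and Klopp \cite{CHK} later obtained a bound linear in $\abs\Lambda\abs I$ at all energies, for finite-volume restrictions and again for $v_0\ge0$.

For sign-changing $v_0$ and smooth $g$, Wang \cite{Wang} proved \eqref{ch.eq} with $\abs\Lambda^2$ in place of $\abs\Lambda$. Hislop and Klopp \cite{HK} obtained bounds $C\abs\Lambda\abs I^\alpha$, $\alpha<1$, in gaps of the unperturbed operator, for weak disorder and regular $g$. Linear bounds are known for certain linear combinations of lattice translates of one nonnegative function \cite{Ves,CHK}. For smooth separated $v_0$ and small $h$, \cite[Theorem~1.1]{BEH} states that
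\begin{equation}\label{beh.w}
\bbP\big(N_\Lambda(I)\ge1\big)\le Ch^{-1}\abs\Lambda\big(\abs I+O(h^3)\big).
\end{equation}
The same paper lists as open a volume-linear bound for general intervals. In \S\ref{wegner.sec} we prove the following.

\begin{theorem}[Wegner estimate]\label{wegner.thm}
There is a constant $C$, depending only on $n$ and $R$, such that for all $0<h<1$, all $\Lambda$ and all Borel sets $I\subset J_h$,
\begin{equation}\label{wegner.eq}
\bbE N_\Lambda(I)\le C\norm g_\infty\,h^{-1}\abs\Lambda\int_I\frac{d\mu}{\abs\mu}.
\end{equation}
If $v_0$ is Lipschitz, then \eqref{wegner.eq} also holds for $I\subset J_{C_0h^2}$, where $C_0$ depends only on $n$ and $v_0$.
\end{theorem}

The supports of the $v_j$ may overlap, and $B$ need not be large. It follows that the density of states is bounded in the same range (Corollary~\ref{dos.cor}). The order $h^{-1}\abs\mu^{-1}$ is attained (Remark~\ref{order.rem}).

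For the lattice Anderson model, Minami's estimate \cite{Min} and its higher-order versions \cite{BHS,GV,CGK} bound the $m$th factorial moment of the counting function by $(C\abs\Lambda\abs I)^m$. In the continuum, Dietlein and Elgart \cite{DE} proved a weaker estimate for nonnegative potentials at low energy, without magnetic field. For the Landau model, \cite[Theorem~1.2]{BEH} assumes a single-site spectral gap $\kappa h$ and states, for $\abs I\ge\kappa h$, that
\begin{equation}\label{beh.m}
\bbP\big(N_\Lambda(I)\ge2\big)\le Ch^{-2}\abs\Lambda^2\big(\abs I+O(h^3)\big)^2 .
\end{equation}
We use the gap assumption in a form that makes sense for rough potentials.
\begin{itemize}
\item[(G)] There is $\kappa>0$ such that for all small $h$, all $s\in[-1,1]$ and all $\mu\in J_{b_0}$, the operator $H_0+sv_0-B_n$ has at most one eigenvalue in $[\mu\pm\kappa h]$, counted with multiplicity.
\end{itemize}
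The assumption of \cite{BEH}, made at any threshold below $b_0$, implies (G); see \S\ref{gap.sec}. Sign-changing examples are given in Appendix~\ref{radial.sec}.

\begin{theorem}[Minami estimates]\label{minami.thm}
Let $v_0$ be separated and satisfy \textup{(G)}. There are positive constants $h_0,c,C$ and $K_1,K_2,\dots$, depending on $n,v_0,b_0,\kappa$ and $\norm g_\infty$, such that for $h\le h_0$, every $\Lambda$, every interval $I\subset J_{b_0}$ and every $m\ge1$, the count $N=N_\Lambda(I)$ satisfies
\[
m!\,\bbP(N\ge m)\le\bbE\big[N(N-1)\cdots(N-m+1)\big]\le\big(K_mh^{-1}\abs\Lambda\abs I\big)^m .
\]
If $m\le e^{c/h}$, then $K_m$ may be replaced by $C$.
\end{theorem}

The case $m=2$ is \eqref{beh.m} with no error term and no restriction on $\abs I$. The threshold $h_0$ does not depend on $m$, and localization is not used. When (G) is dropped, the only additional contribution comes from close eigenvalues of one site.

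\begin{theorem}[Reduction to one site]\label{reduce.thm}
Let $v_0$ be separated and $b_0>0$. There are $h_0,c,C>0$ with the following property. Let $h\le h_0$, let $I\subset J_{b_0}$ be an interval with $\abs I\le c$, and let $I^*$ be the concentric closed interval of length $C(\abs I+e^{-c/h})$. Then for every $\Lambda$,
\begin{align*}
\bbP\big(N_\Lambda(I)\ge2\big)&\le Ch^{-2}\abs\Lambda^2\abs I^2+\abs\Lambda\,\bbP\big(N_0(I^*)\ge2\big),\\
\bbP\big(N_\Lambda(I^*)\ge2\big)&\ge\tfrac12\min\big\{1,\ \abs\Lambda\,\bbP\big(N_0(I)\ge2\big)\big\}.
\end{align*}
\end{theorem}

In particular, if $g$ is bounded below, the Minami estimate for one site implies the Minami estimate for all $\Lambda$ (Corollary~\ref{onesite.cor}).

One would like Theorem~\ref{wegner.thm} to hold at all $\mu\ne0$, and Theorem~\ref{minami.thm} to hold for all separated $v_0$. Both statements are false.

\begin{proposition}[Sharpness]\label{sharp.prop}
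Let $n=0$ and $g\equiv\frac12$.

\textup{(a)} There are a smooth separated $v_0$, a sequence $h\to0$ and energies $\mu_h\in[ch^2,h]$ such that
\[
\bbP\big(N_0([\mu_h\pm\delta])\ge1\big)\ge\sqrt\delta\qquad\text{for }0<\delta\le\tfrac1{16}.
\]
There are also intervals $I_h$ centered at $\mu_h$, with $0<\abs{I_h}\le e^{-c/h}$, such that $\bbE N_\Lambda(I_h)\ge e^{c/h}\abs\Lambda\abs{I_h}$ for every $\Lambda$. For a suitable bounded separated $v_0$, the same holds with $\mu_h\in[ch,h]$.

\textup{(b)} There are a smooth separated $v_0\ge0$ and energies $\mu_h\to\frac12$ such that
\[
\bbP\big(N_\Lambda(I)\ge2\big)\ge c\min\{1,\abs\Lambda\abs I\}
\]
for all small $h$, all $\Lambda$ and all $I$ centered at $\mu_h$ with $e^{-c/h}\le\abs I\le c$.
\end{proposition}

We do not decide whether the density of states is locally bounded at the remaining energies $\mu\neq0$, nor whether $K_m$ can be taken independent of $m$ when $m>e^{c/h}$.

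\section{Eigenfunctions in a Landau band}\label{band.sec}

This section is deterministic. Let $P$ be the projection onto the $n$th Landau level, and put $Q:=1-P$, $D:=H_0-B_n$ and $\nabla_A:=\nabla-iA$. Inner products are linear in the second argument. The nonzero eigenvalues of $D$ have modulus at least $2/h$, so
\begin{equation}\label{D.eq}
\norm{Qu}\le\tfrac h2\norm{Du},\qquad \abs{\brak{u,Du}}\le\tfrac h2\norm{Du}^2 .
\end{equation}
The kernel of $P$ has modulus $(2\pi h)^{-1}\abs{L_n(t)}e^{-t/2}$, where $t=\abs{x-y}^2/2h$ and $L_n$ is the Laguerre polynomial. Schur's test gives, for bounded Lipschitz $V$,
\begin{equation}\label{comm.eq}
\norm{QVP}\le\norm{[V,P]}\le C\operatorname{Lip}(V)\,h^{1/2}.
\end{equation}
With $\bbD_r(j)$ the disc of radius $r$ about $j$, we define local norms by
\begin{equation}\label{local.eq}
\norm u_j^2:=\int_{\bbD_{2R}(j)}\big(\abs u^2+h\abs{\nabla_Au}^2\big),
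\quad\text{so that}\quad
\sum_{j\in\Z^2}\norm u_j^2\le C\brak{u,(1+hH_0)u}.
\end{equation}
Magnetic translations carry every statement about the site $0$ to any other site.

The first lemma says that an eigenvalue moves when the whole potential is rescaled. The use of this direction goes back to Klopp \cite{Kl} and Wang \cite{Wang}.

\begin{lemma}\label{virial.lemma}
Let $\abs V\le1$, $\norm\psi=1$ and $(D+V)\psi=\mu\psi$. Assume either that $\mu\in J_h$, or that $V$ is Lipschitz and $\mu\in J_{C_0h^2}$, where $C_0\ge1$ depends only on $n$ and on a bound for $\operatorname{Lip}(V)$. Then
\[
\abs{\brak{\psi,V\psi}}\ge\tfrac12\abs\mu,\qquad
\brak{Q\psi,(1+hH_0)Q\psi}\le2(n+2)\abs\mu^{3/2}.
\]
\end{lemma}

\begin{proof}
Let $p=\brak{\psi,V\psi}$. From $D\psi=(\mu-V)\psi$ and \eqref{D.eq} we get $\norm{D\psi}\le2$ and
\begin{equation}\label{virial.eq}
\abs{\mu-p}\le\tfrac h2\norm{D\psi}^2\le\tfrac h2(\mu^2-2\mu p+1).
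\end{equation}
If $\mu\ge h$, this gives $p(1-h\mu)\ge\mu-\frac h2\mu^2-\frac h2\ge\frac\mu2(1-h\mu)$, so $p\ge\mu/2$. The case $\mu\le-h$ follows by changing the signs of $\mu$ and $p$.

If $V$ is Lipschitz, then $\norm{D\psi}=\norm{Q(\mu-V)\psi}\le\norm{QVP}+2\norm{Q\psi}$. By \eqref{D.eq} and \eqref{comm.eq}, $\norm{D\psi}^2\le C_0h$ for a suitable $C_0$. For $\abs\mu\ge C_0h^2$, the first inequality in \eqref{virial.eq} then gives $\abs{\mu-p}\le\abs\mu/2$.

In both cases $h\norm{D\psi}^2\le4\abs\mu$ and $h\le\abs\mu^{1/2}$. Since $1+hH_0=2n+2+hD$, \eqref{D.eq} bounds the second quantity in the lemma by $\frac12(n+2)h^2\norm{D\psi}^2\le2(n+2)\abs\mu^{3/2}$.
\end{proof}

Next we show that a site sees about $h^{-1}$ degrees of freedom.

\begin{lemma}\label{approx.lemma}
For $0<\theta\le1$ there are subspaces $X,Y\subset L^2(\bbD_R(j))$ with the following properties. Distances are taken in $L^2(\bbD_R(j))$, and $C=C(n,R)$.

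\textup{(a)} $\dim X\le C(h^{-1}+\abs{\log\theta})$, and $\dist(u,X)\le\theta\norm u_{L^2(\bbD_{2R}(j))}$ for all $u\in\ran P$.

\textup{(b)} $\dim Y\le Ch^{-1}\theta^{-2}$, and $\dist(u,Y)\le\theta\norm u_j$ for all $u\in H^1_{\rm loc}$.
\end{lemma}

\begin{proof}
Take $j=0$. The space $\ran P$ has a basis $u_l$, $l\ge-n$, of angular momentum eigenfunctions, which are orthogonal on every centered disc. For $l\ge0$ we have $\abs{u_l}^2=t^lp(t)^2e^{-t}$, where $t=\abs x^2/2h$ and $p$ is a real polynomial of degree $n$. Put $T=R^2/2h$. Scaling and the equivalence of norms on polynomials of degree at most $n$ give
\[
\int_0^Tt^lp^2e^{-t}\,dt\le T^l\int_0^Tp^2\,dt\le CT^l\int_{2T}^{4T}p^2\,dt\le C2^{-l}e^{4T}\int_0^{4T}t^lp^2e^{-t}\,dt .
\]
So (a) holds with $X$ spanned by the $u_l$ with $l<l_0$, where $l_0\ge0$ is the least integer with $C2^{-l_0}e^{4T}\le\theta^2$.

For (b), tile the plane by squares of side $\ell=\frac12\theta h^{1/2}$. The squares meeting $\bbD_R(0)$ lie in $\bbD_{2R}(0)$, and there are at most $Ch^{-1}\theta^{-2}$ of them. On a square with center $x_0$, the function $w=e^{-iA(x_0)\cdot x}u$ satisfies $\abs{\nabla w}\le\abs{\nabla_Au}+h^{-1/2}\abs u$. By Poincar\'e's inequality its squared distance from the constants is at most $\ell^2\int\abs{\nabla w}^2\le\theta^2\int(\abs u^2+h\abs{\nabla_Au}^2)$. Let $Y$ be spanned by the functions $e^{iA(x_0)\cdot x}$, each cut off to its square.
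\end{proof}

Finally we estimate the coupling between distinct sites. For $E=B_n+\mu$ with $0<\abs\mu\le1$, put $G:=(H_0-E)^{-1}$, so that $\norm G=\abs\mu^{-1}$.

\begin{lemma}\label{green.lemma}
Let $\chi_j$ be the indicator functions of finitely many sets at mutual distances at least $d>0$, and let $\Goff:=\sum_{i\ne j}\chi_iG\chi_j$. For $h\le h_0(n,d)$ and $\mu\in J_{h^3}$,
\begin{equation}\label{eta.eq}
\norm{\Goff}\le\eta:=e^{-d^2/10h}.
\end{equation}
\end{lemma}

\begin{proof}
Let $t=\abs{x-y}^2/2h$. By Mehler's formula \cite{AHS}, the kernel of $e^{-\tau H_0}$ is a phase independent of $\tau$ times $B(4\pi\sinh B\tau)^{-1}e^{-\frac t2\coth B\tau}$. Take the Laplace transform and substitute $\coth B\tau=1+2u$. For $E<B$ the resolvent kernel is then the same phase times
\[
\frac{e^{-t/2}}{4\pi}\int_0^\infty e^{-tu}u^{a-1}(1+u)^{-a}\,du=\frac{e^{-t/2}}{4\pi}\,\Gamma(a)\,U(a,1,t),\qquad a=\frac{B-E}{2B}.
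\]
Here $U$ is Kummer's function. It is entire in $a$, and $U(a,1,t)=O(\abs{t^{-a}})$ for $t\ge1$, locally uniformly in $a$ \cite[Chapter~13]{NIST}. The formula continues analytically to the resolvent set. In our case $a=-n-h\mu/2$, so $\abs{\Gamma(a)}\le Ch^{-4}$. For small $h$ the kernel of $\Goff$ is therefore bounded by $Ch^{-4}e^{-\abs{x-y}^2/8h}1_{\abs{x-y}\ge d}$, and Schur's test gives \eqref{eta.eq}.
\end{proof}

\section{Comparison with single-site operators}\label{site.sec}

As in \cite[\S3]{BEH}, we relate the full operator to the operators attached to individual sites. Here the comparison is made on whole spectral subspaces, by the usual multiple-scattering decomposition. In this section $v_0$ is separated and $h$ is small. We write $b=b_0$, let $\chi_j$ be the indicator function of $\supp v_j$, and take $\eta$ from \eqref{eta.eq}.

\subsection{One amplitude per site}

Let $E=B_n+\mu$ with $\mu\in J_b$, and let $0<\gamma\le1$. Suppose that each $H_j:=H_0+\omega_jv_j$ has at most one eigenvalue in $[E\pm\gamma]$. If it has one, we call $j$ \emph{resonant} and let $\varphi_j$ be a normalized eigenfunction. Otherwise we put $\varphi_j=0$.

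\begin{lemma}\label{decomp.lemma}
In this situation, let $\delta>0$ and assume that
\begin{equation}\label{eps.eq}
\vep:=\frac{2(\delta+\eta)}{b\gamma}\le\frac b4 .
\end{equation}
On $\ran1_{[E\pm\delta]}(H_\omega)$ there are linear functionals $c_j$, vanishing for nonresonant $j$, and linear maps $r_j$ into $L^2$, such that $\chi_j\psi=c_j(\psi)\chi_j\varphi_j+r_j\psi$ and
\begin{equation}\label{frame.eq}
\frac{b^2}4\norm\psi^2\le\sum_{j\in\Lambda}\abs{c_j(\psi)}^2\le\frac1{b^2}\norm\psi^2,\qquad
\sum_{j\in\Lambda}\norm{r_j\psi}^2\le\vep^2\norm\psi^2 .
\end{equation}
In particular $N_\Lambda([\mu\pm\delta])\le\abs\Lambda$.
\end{lemma}

\begin{proof}
Put $\psi_j=-\omega_jGv_j\psi$ and $c_j(\psi)=\brak{\varphi_j,\psi_j}$. The upper bound on $\sum\abs{c_j(\psi)}^2$ follows from $\norm G\le1/b$. Since $\psi=G(H_\omega-E)\psi+\sum_j\psi_j$,
\[
d_j:=\chi_j(\psi-\psi_j)=\chi_j\big(G(H_\omega-E)\psi-\Goff V_\omega\psi\big).
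\]
Hence $\sum\norm{d_j}^2\le b^{-2}(\delta+\eta)^2\norm\psi^2$. Also $(H_j-E)\psi_j=-\omega_jv_jd_j$, so the spectral theorem gives $\norm{\psi_j-c_j(\psi)\varphi_j}\le\norm{d_j}/\gamma$. Thus $\norm{r_j\psi}\le2\norm{d_j}/\gamma$, which proves the last bound in \eqref{frame.eq}. Finally,
\[
b\norm\psi\le\norm{(H_0-E)\psi}\le\delta\norm\psi+\norm{V_\omega\psi}\le(\delta+\vep)\norm\psi+\Big(\sum\abs{c_j(\psi)}^2\Big)^{1/2},
\]
and $\delta\le\vep\le b/4$.
\end{proof}

In the other direction, single-site eigenvalues persist in the full operator.

\begin{lemma}\label{lower.lemma}
Let $w_j$ be finitely many real compactly supported potentials, with $\abs{w_j}\le1$ and supports at mutual distances at least $d$. Let $E=B_n+\mu$ with $\mu\in J_{h^3}$, and assume $\delta+\eta\le\mu^2/4$. With $\delta'=2(\delta+\eta)/\mu^2$,
\[
\tr1_{[E\pm\delta']}\Big(H_0+\sum_jw_j\Big)\ge\sum_j\tr1_{[E\pm\delta]}(H_0+w_j).
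\]
\end{lemma}

\begin{proof}
In this proof $\chi_j$ is the indicator function of $\supp w_j$. Take $u_j\in\ran1_{[E\pm\delta]}(H_0+w_j)$ with $\sum\norm{u_j}^2=1$, and put $\psi=-G\sum w_ju_j$. Then
\[
\chi_j(\psi-u_j)=-\chi_jG(H_0+w_j-E)u_j-\chi_j\Goff\sum_iw_iu_i ,
\]
so $\sum\norm{\chi_j(\psi-u_j)}^2\le(\delta+\eta)^2/\mu^2$. Since $\norm{\chi_ju_j}\ge\norm{w_ju_j}\ge(\abs\mu-\delta)\norm{u_j}$, we get $\norm\psi\ge\abs\mu/2$. The linear map $(u_j)\mapsto\psi$ is thus injective. Moreover $(H_0+\sum w_j-E)\psi=\sum w_j(\psi-u_j)$ has norm at most $\delta'\norm\psi$. The claim follows from the spectral theorem.
\end{proof}

\subsection{The gap condition}\label{gap.sec}

Condition (G) can be checked on the compact operator $T:=Pv_0P$, acting on $\ran P$.

\begin{lemma}\label{toeplitz.lemma}
Let $v_0$ be Lipschitz and $0<b_1<b_0$. Suppose that for small $h$ the eigenvalues of $T$ of modulus at least $b_1$ are simple and at least $\kappa_1h$ apart. Then \textup{(G)} holds with $\kappa=b_0\kappa_1/10$.
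\end{lemma}

\begin{proof}
Let $\psi\in\ran1_{[\mu\pm\kappa h]}(D+sv_0)$. For small $h$, \eqref{D.eq} gives $\norm{Q\psi}\le2h\norm\psi$, and then \eqref{comm.eq} gives
\[
\norm{(sT-\mu)P\psi}\le(\kappa h+Ch^{3/2})\norm\psi\le2\kappa h\norm{P\psi}.
\]
If this spectral subspace had dimension two or more, $sT$ would have two eigenvalues in $[\mu\pm2\kappa h]$. This forces $\abs s\ge b_0/2$. Then $T$ would have two eigenvalues of modulus at least $b_1$ within $8\kappa h/b_0<\kappa_1h$ of each other.
\end{proof}

The assumption in \cite[\S4.2]{BEH} is the hypothesis of this lemma for a pseudodifferential operator $\widehat p_0$ in place of $T$. By Lemma~A.1 and the proof of Proposition~2.2 of that paper, $T$ is unitarily equivalent to $\widehat p_0+O(h^3)$. By min-max, their assumption at any threshold below $b_0$ therefore implies (G).

\section{Determinant inequalities and averaging}\label{det.sec}

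We collect four lemmas that do not refer to the Landau Hamiltonian. The first bounds the size of a family that is orthogonal for an indefinite form.

\begin{lemma}\label{count.lemma}
Let $v$ be an operator on a Hilbert space with $\norm v\le1$, and let $Z$ be a subspace of dimension at most $p$, where $p\ge1$ is an integer. Suppose that the vectors $f_i$ satisfy
\[
\norm{f_i}\le1,\quad\dist(f_i,Z)\le\theta,\quad\abs{\brak{f_i,vf_i}}\ge\alpha>0,\quad\brak{f_i,vf_l}=0\ \ (i\ne l).
\]
If $7\theta^4\le\alpha^3$, then there are fewer than $3p$ of them.
\end{lemma}

\begin{proof}
Otherwise let $\mathsf F$ be the operator on $\C^{3p}$ with columns $f_1,\dots,f_{3p}$. The polar decomposition gives $\alpha^{3p}\le\abs{\det\mathsf F^*v\mathsf F}\le\det\mathsf F^*\mathsf F$. The eigenvalues of $\mathsf F^*\mathsf F$ have sum at most $3p$. The smallest $2p$ have sum at most $3p\theta^2$, because the squared Hilbert--Schmidt distance from $\mathsf F$ to the operators of rank at most $p$ is at most $3p\theta^2$. Applying the arithmetic-geometric mean inequality to the two groups gives $\det\mathsf F^*\mathsf F\le3^p(\frac32\theta^2)^{2p}$. Hence $\alpha^3\le\frac{27}4\theta^4$, a contradiction.
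\end{proof}

The second lemma replaces spectral averaging. The one-dimensional inequality in its proof is a case of the inequalities studied by Chen \cite{Chen}, following Gressman \cite{Gre}.

\begin{lemma}\label{average.lemma}
For each $S\subset\Lambda$ with $\abs S=m$, let $W_S\ge0$ be a bounded measurable function of $\omega$. Suppose that $\sum_SW_S\ge a^m$ on an event $\mathcal E$, with $a>0$. Suppose also that each set $\{W_S>0\}$ is a union of at most $L^m$ measurable classes, and that
\begin{equation}\label{twopoint.eq}
\sqrt{W_S(\omega)W_S(\omega')}\,\prod_{j\in S}\abs{\omega_j-\omega_j'}\le\rho^m
\end{equation}
whenever $\omega,\omega'$ lie in the same class and agree off $S$. Then
\[
\bbP(\mathcal E)\le\frac1{m!}\Big(\frac{4\norm g_\infty L\abs\Lambda\rho}a\Big)^m .
\]
\end{lemma}

\begin{proof}
We claim that for bounded, compactly supported, measurable $f_1,f_2\ge0$ on $\R^m$,
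\begin{equation}\label{bilinear.eq}
\int f_1\int f_2\le16^m\sup_{s,t}\Big(f_1(s)f_2(t)\prod_j\abs{s_j-t_j}^2\Big).
\end{equation}
Call the supremum $\beta$. Let $m=1$ and $M_i=\sup f_i>0$. If $f_1(s)>0$, then
\[
\int f_2\le\int\min\Big\{M_2,\frac\beta{f_1(s)\abs{t-s}^2}\Big\}\,dt=4\sqrt{\beta M_2/f_1(s)} .
\]
Thus $\int f_2\le4\sqrt{\beta M_2/M_1}$. Multiplying by the symmetric bound proves \eqref{bilinear.eq}. For $m>1$, let $F_i$ be the integral of $f_i$ over the first $m-1$ variables. By induction $F_1(s_m)F_2(t_m)\abs{s_m-t_m}^2\le16^{m-1}\beta$, and the case $m=1$ proves the claim.

Fix the variables off $S$, and take $f_1=f_2$ to be $W_S$ restricted to one class. Its Lebesgue integral is at most $(4\rho)^m$. Hence $\bbE W_S\le(4\norm g_\infty L\rho)^m$. There are at most $\abs\Lambda^m/m!$ sets $S$.
\end{proof}

The weights $W_S$ will be Gram determinants. Let $\ell_j$, $j\in\Lambda$, be linear functionals on a Hilbert space $F$ of dimension $m$. Let $\Gr(S)$ be the Gram determinant of $(\ell_j)_{j\in S}$, with $\Gr(\emptyset)=1$. If $\abs S=m$ and $\Gr(S)>0$, let $(\phi_j)_{j\in S}$ be the dual basis of $F$, which depends on $S$. The next computation is familiar from volume sampling \cite{AB}.

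\begin{lemma}\label{select.lemma}
Assume $\sum_j\abs{\ell_j(f)}^2\ge a\norm f^2$ on $F$, with $a>0$, and let $p_j\ge0$. Call $S$ \emph{admissible} if $\abs S=m$, $\Gr(S)>0$ and
\[
\sum_{j\in S}p_j\norm{\phi_j}^2\le\frac{2m}a\sum_{j\in\Lambda}p_j .
\]
Then the sum of $\Gr(S)$ over admissible $S$ is at least $(a/2)^m$.
\end{lemma}

\begin{proof}
Let $\mathsf T=\sum\ell_j^*\ell_j\ge a$. By the Cauchy--Binet formula,
\[
\sum_{\abs S=m}\Gr(S)=\det\mathsf T\ge a^m,\qquad\sum_{\abs S=m-1}\Gr(S)=\det\mathsf T\,\tr\mathsf T^{-1}\le\frac ma\det\mathsf T .
\]
Cramer's rule gives $\Gr(S)\norm{\phi_j}^2=\Gr(S\setminus\{j\})$. So the mean of $\sum_{j\in S}p_j\norm{\phi_j}^2$ for the probabilities $\Gr(S)/\det\mathsf T$ is at most $\frac ma\sum p_j$. By Markov's inequality, the admissible sets have probability at least $\frac12$.
\end{proof}

The last lemma is needed only when $m$ is exponentially large in $B$. It produces a single vector whose amplitudes dominate the errors on a set of sites that detects all of $F$. Its constants do not depend on $\dim F$.

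\begin{lemma}\label{flat.lemma}
There is an absolute constant $\vep_*>0$ with the following property. Let $c_j$, $j\in\Lambda$, be linear functionals on a finite-dimensional complex space $F$ such that $\abs f^2:=\sum\abs{c_j(f)}^2$ defines a norm. Let $q_j$ be Hilbert seminorms with $\sum q_j(f)^2\le\vep_*^2\abs f^2$, and let $a_j>0$. Then there is $e\in F$ with $\abs e^2\le12\sum a_j^2$ such that the set
\[
\Lambda':=\{j:\ 4\abs{c_j(e)}^2\ge a_j^2+q_j(e)^2\}
\]
satisfies $\sum_{j\in\Lambda'}\abs{c_j(f)}^2\ge\frac13\abs f^2$ for all $f\in F$.
\end{lemma}

\begin{proof}
Write $q_j(f)=\norm{\rho_jf}$ with $\rho_j$ linear. For $z\in\C$ and $y$ in a Hilbert space, let $\Phi(z,y)=\norm y^4/(\abs z^2+\norm y^2)$. Let $e$ minimize the coercive function
\[
\mathcal J(e):=\sum_j\Phi\big(c_j(e),(a_j,\rho_je)\big)+\tfrac1{12}\abs e^2 .
\]
Comparison with $\mathcal J(0)=\sum a_j^2$ gives the bound on $\abs e$.

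The function $\Phi$ is smooth off the origin and homogeneous of degree two. Its complex Hessian is therefore bounded by a constant $C_*$. This constant is absolute, because $y$ and one direction of differentiation span at most two dimensions. With $\tau=\abs z^2/\norm y^2$,
\[
\partial_z\partial_{\bar z}\Phi=\frac{\tau-1}{(\tau+1)^3}.
\]
This is at most $\frac16$ for all $\tau\ge0$, and at most $-\frac13$ for $\tau\le\frac14$. Choose $\vep_*$ with $C_*(2\vep_*+\vep_*^2)\le\frac1{12}$. By Cauchy--Schwarz, the terms of $\partial_t\partial_{\bar t}\mathcal J(e+tf)$ that involve $\rho_jf$ then contribute at most $\frac1{12}\abs f^2$. At the minimum,
\[
0\le\partial_t\partial_{\bar t}\mathcal J(e+tf)\big|_{t=0}\le\frac16\sum_{j\in\Lambda'}\abs{c_j(f)}^2-\frac13\sum_{j\notin\Lambda'}\abs{c_j(f)}^2+\frac16\abs f^2 .
\]
The right side equals $\frac12\sum_{j\in\Lambda'}\abs{c_j(f)}^2-\frac16\abs f^2$.
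\end{proof}

\section{The random Landau model: proofs of the main theorems}\label{proofs.sec}

\subsection{The Wegner estimate}\label{wegner.sec}

As $\omega_j$ varies, eigenvalues may cross a given energy many times and in either direction. We count only the crossings at which the speed is comparable to $\abs\mu$ times the mass of the eigenfunction near $j$, or larger. Such crossings are few, and they are enough to detect every eigenvalue.

\begin{proof}[Proof of Theorem~\ref{wegner.thm}]
The two signs of $\mu$ are treated alike, so let $I\subset(0,1]$. If $v_0$ is Lipschitz, then $\operatorname{Lip}(V_\omega)$ is bounded uniformly in $\omega$ and $\Lambda$. Thus Lemma~\ref{virial.lemma} applies to all eigenvalues in $I$, in both parts of the theorem. Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of $H_\omega-B_n$ in $(0,1]$, completed by zeros if there are finitely many. They are Lipschitz functions of $\omega$. Choose orthonormal eigenfunctions $\psi_k(\omega)$ measurably.

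\emph{Active sites.} For a normalized eigenfunction $\psi$ with eigenvalue $\mu\in I$, put
\[
\fm_j(\psi):=\norm{P\psi}^2_{L^2(\bbD_{2R}(j))}+\mu^{-3/2}\norm{Q\psi}_j^2 .
\]
By \eqref{local.eq} and Lemma~\ref{virial.lemma}, $\sum_j\fm_j(\psi)\le C_1$ with $C_1=C_1(n,R)$. Call $j\in\Lambda$ \emph{active} for $\psi$ if
\[
\abs{\brak{\psi,v_j\psi}}>\frac\mu{4C_1}\,\fm_j(\psi).
\]
This forces $\fm_j(\psi)>0$. Since $\sum_j\abs{\brak{\psi,v_j\psi}}\ge\abs{\brak{\psi,V_\omega\psi}}\ge\mu/2$,
\begin{equation}\label{active.eq}
\sum_{j\text{ active}}\abs{\brak{\psi,v_j\psi}}\ge\frac\mu4 .
\end{equation}

\emph{Counting crossings.} Fix $j$ and all variables other than $s=\omega_j$. By Rellich's theorem \cite[Chapter~VII]{Kato}, the discrete eigenvalues and their eigenvectors can locally be chosen analytic in $s$. Outside a countable set $\mathcal Z$ of values of $s$, any two branches that meet at $s$ coincide near $s$. For $s\notin\mathcal Z$, differentiating the eigenvalue equation shows that the compression of $v_j$ to the eigenspace of $\mu_k$ is the scalar $\partial_s\mu_k$.

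Fix $\mu\in I$. Consider the pairs $(k,s)$ with $s\in[-1,1]\setminus\mathcal Z$, $\mu_k(s)=\mu$ and $j$ active for $\psi_k(s)$. We claim that there are at most $C/h$ of them.

The eigenfunctions $\psi,\psi'$ of two different pairs satisfy $\brak{\psi',v_j\psi}=0$. For $s=s'$ this holds because the compression is scalar. For $s\ne s'$, subtracting the two eigenvalue equations gives $(s-s')\brak{\psi',v_j\psi}=0$. To each pair associate
\[
f:=(2\fm_j(\psi))^{-1/2}\,\psi\big|_{\bbD_R(j)} .
\]
Then $\norm f\le1$ and $\abs{\brak{f,v_jf}}\ge\alpha:=\mu/8C_1$. Fix $\vartheta\in(0,1]$ with $7\vartheta^4\le(8C_1)^{-3}$, and put $\theta=\vartheta\mu^{3/4}$, so that $7\theta^4\le\alpha^3$. Take $X$ from Lemma~\ref{approx.lemma}(a) with accuracy $\theta$, and $Y$ from part (b) with accuracy $\vartheta$. Then
\[
\dist(\psi,X+Y)\le\theta\norm{P\psi}_{L^2(\bbD_{2R}(j))}+\vartheta\norm{Q\psi}_j\le\theta\,(2\fm_j(\psi))^{1/2}.
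\]
Since $\mu\ge h^2$, we have $\dim(X+Y)\le C/h$. The claim follows from Lemma~\ref{count.lemma}.

\emph{Integration.} For almost every $s$ we have $\partial_s\mu_k=\brak{\psi_k,v_j\psi_k}$ whenever $\mu_k>0$. The area formula for the Lipschitz functions $s\mapsto\mu_k(s)$ and the claim give
\[
\int_{-1}^1\sum_{k:\ \mu_k\in I}1_{\{j\text{ active for }\psi_k\}}\frac{\abs{\brak{\psi_k,v_j\psi_k}}}{\mu_k}\,ds\le\frac Ch\int_I\frac{d\mu}\mu .
\]
Bound $g(s)$ by $\norm g_\infty$, average over the other variables and sum over $j\in\Lambda$. By \eqref{active.eq}, the sum over $j$ of the integrands is at least $N_\Lambda(I)/4$.
\end{proof}

\subsection{The Minami estimates}\label{minami.sec}

We return to the notation of \S\ref{site.sec}, with $R=1$. Constants may now depend on $n,v_0,b$ and $\norm g_\infty$. Fix $E=B_n+\mu$ with $\mu\in J_b$, and for $\delta>0$ set
\[
\gamma:=\frac8{b^2}(\delta+\sqrt\eta),\qquad\gamma^*:=\frac{32}b\gamma .
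\]
We assume $\gamma\le b/4$ and $h\le b/2$. Then \eqref{eps.eq} holds, and
\begin{equation}\label{smalleps.eq}
\vep\le\sqrt\eta\qquad\text{if }\delta\le\eta .
\end{equation}
Let $\Sigma$ be the set of $s\in[-1,1]$ for which $H_0+sv_0$ has exactly one eigenvalue in $[E\pm\gamma^*]$, and that eigenvalue lies in $[E\pm\gamma]$. Denote its normalized eigenfunction by $\varphi^s$.

\begin{lemma}\label{window.lemma}
The set $\Sigma$ is covered by at most $C/h$ intervals of length $\gamma$. For $s,s'\in\Sigma$ with $\abs{s-s'}\le\gamma$,
\[
\abs{\brak{\varphi^s,v_0\varphi^s}}\ge b/4,\qquad\abs{\brak{\varphi^{s'},v_0\varphi^s}}\ge b/8 .
\]
\end{lemma}

\begin{proof}
If $[k\gamma,(k+1)\gamma)\subset[-1,1]$ meets $\Sigma$, then $H_0+sv_0$ has an eigenvalue in $[E\pm2\gamma]$ for every $s$ in this interval. By Theorem~\ref{wegner.thm} for one site with $g\equiv\frac12$, such $s$ form a set of measure at most $C\gamma/h$. Two more intervals cover the ends of $[-1,1]$.

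The first inequality follows from Lemma~\ref{virial.lemma}. For the second, note that $\norm{(H_0+sv_0-E)\varphi^{s'}}\le2\gamma$. Hence $\varphi^{s'}=z\varphi^s+w$ with $\norm w\le2\gamma/\gamma^*=b/16$ and $\abs z\ge\frac{15}{16}$. Finally $\frac{15}{16}\cdot\frac b4-\frac b{16}\ge\frac b8$.
\end{proof}

\begin{proposition}\label{core.prop}
Let $\mathcal G$ be the event that $N_j([\mu\pm\gamma^*])\le1$ for all $j\in\Lambda$. There are $h_0$ and constants $K_m'$ such that for $h\le h_0$ and all $m\ge1$,
\[
\bbP\big(\mathcal G\cap\{N_\Lambda([\mu\pm\delta])\ge m\}\big)\le\frac{(K_m'h^{-1}\abs\Lambda\delta)^m}{m!}.
\]
If $m\le\eta^{-1/4}$, then $K_m'$ may be replaced by a constant independent of $m$.
\end{proposition}

\begin{proof}
Call the event $\mathcal E$. For $\omega\in\mathcal E$, choose an $m$-dimensional subspace $F$ of $\ran1_{[E\pm\delta]}(H_\omega)$. This can be done measurably, by applying Gram--Schmidt to the projections of a fixed basis. Restrict the maps $c_j,r_j$ of Lemma~\ref{decomp.lemma} to $F$.

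We shall apply Lemma~\ref{average.lemma}, with all weights equal to zero off $\mathcal E$. Let $\omega,\omega'\in\mathcal E$ agree off $S$. Primes denote the objects attached to $\omega'$, and $\Delta_j:=\omega_j'-\omega_j$. For $\psi\in F$ and $\psi'\in F'$,
\begin{equation}\label{basic.eq}
\begin{split}
\Big|\sum_{j\in S}\Delta_j\brak{\psi',v_j\psi}\Big|&=\big|\brak{(H_{\omega'}-E)\psi',\psi}-\brak{\psi',(H_\omega-E)\psi}\big|\\
&\le2\delta\norm{\psi'}\norm\psi .
\end{split}
\end{equation}

\emph{Case 1: $\delta\ge\eta$ or $m\le\eta^{-1/4}$.} Apply Lemma~\ref{select.lemma} with $\ell_j=c_j$, $a=b^2/4$ and $p_j=\norm{r_j}^2$. Let $W_S=\Gr(S)$ if $S$ is admissible, and $W_S=0$ otherwise. Then $\sum_SW_S\ge(b^2/8)^m$ on $\mathcal E$. Summing \eqref{frame.eq} over an orthonormal basis of $F$ gives $\sum p_j\le m\vep^2$. So admissible sets satisfy
\begin{equation}\label{adm.eq}
\sum_{j\in S}\norm{r_j}^2\norm{\phi_j}^2\le\sigma^2,\qquad\sigma:=3m\vep/b .
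\end{equation}
If $W_S>0$, every $j\in S$ is resonant, so $\omega_j\in\Sigma$. We classify $\omega$ by the intervals of Lemma~\ref{window.lemma} that contain the $\omega_j$, $j\in S$. This gives at most $(C/h)^m$ classes.

Let $\omega,\omega'$ be in the same class. Then $\abs{\Delta_j}\le\gamma$, and $\alpha_j:=\brak{\varphi_j',v_j\varphi_j}$ satisfies $\abs{\alpha_j}\ge b/8$. Let $M$ be the norm of the form
\[
\mathcal M(\psi',\psi):=\sum_{j\in S}\Delta_j\alpha_j\,\overline{c_j'(\psi')}\,c_j(\psi)
\]
on $F'\times F$. We claim that $M\le C\delta$. For unit vectors, $\mathcal M(\psi',\psi)$ differs from the sum in \eqref{basic.eq} by at most
\begin{equation}\label{error.eq}
\sum_{j\in S}\abs{\Delta_j}\Big(\abs{c_j'(\psi')}\norm{r_j\psi}+\norm{r_j'\psi'}\abs{c_j(\psi)}+\norm{r_j'\psi'}\norm{r_j\psi}\Big).
\end{equation}
If $\delta\ge\eta$, then \eqref{frame.eq} and Cauchy--Schwarz bound \eqref{error.eq} by $3\gamma\vep/b\le12\delta/b^2$, and the claim follows.

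If $\delta<\eta$, we absorb the error into $M$. Evaluating $\mathcal M$ on the dual bases gives
\[
\abs{\Delta_j\alpha_j}\norm{c_j'}\le M\norm{\phi_j},\quad
\abs{\Delta_j\alpha_j}\norm{c_j}\le M\norm{\phi_j'},\quad
\abs{\Delta_j\alpha_j}\le M\norm{\phi_j}\norm{\phi_j'} .
\]
By \eqref{adm.eq} for $\omega$ and $\omega'$, the sum \eqref{error.eq} is at most $8b^{-1}(2\sqrt m\,\sigma+\sigma^2)M$. Since $m\le\eta^{-1/4}$, \eqref{smalleps.eq} gives $\sqrt m\,\sigma\le3\eta^{1/8}/b$. For small $h$ we conclude that $M\le2\delta+M/2$, which proves the claim.

In orthonormal bases, the matrix of $\mathcal M$ is $(\mathsf C')^*\operatorname{diag}(\Delta_j\alpha_j)\,\mathsf C$, where $\mathsf C$ is the square matrix of $(c_j)_{j\in S}$ and $\abs{\det\mathsf C}^2=W_S(\omega)$. Its determinant has modulus at most $M^m$. This is \eqref{twopoint.eq} with $\rho=C\delta$, and Lemma~\ref{average.lemma} gives the result with a constant independent of $m$.

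\emph{Case 2: $\delta<\eta$ and $m>\eta^{-1/4}$.} Here $h^{-1}\le C\log m$. By \eqref{local.eq}, $\sum_j\norm f_j^2\le C\norm f^2$ on $F$. Put
\[
q_j(f)^2:=(16/b)^2\norm{r_jf}^2+\vep_1^2\norm f_j^2,\qquad a_j^2:=\norm{\chi_j|_F}^2+\abs\Lambda^{-1}.
\]
Note that $\sum a_j^2\le2m$. By \eqref{frame.eq} and \eqref{smalleps.eq}, Lemma~\ref{flat.lemma} applies if $\vep_1$ is a small constant and $h\le h_0$, with both $\vep_1$ and $h_0$ independent of $m$. It gives a set $\Lambda'$ and a vector $e\in F$ with $\norm e\le C\sqrt m$. Since $e$ minimizes a coercive continuous function that is measurable in $\omega$, it can be chosen measurably.

Each $j\in\Lambda'$ is resonant and satisfies
\begin{equation}\label{good.eq}
a_j\le2\abs{c_j(e)},\qquad\norm{r_je}\le\tfrac b8\abs{c_j(e)},\qquad\norm e_j\le2\vep_1^{-1}\abs{c_j(e)} .
\end{equation}
For such $j$ define $\xi_j:=v_je/c_j(e)$ and $\ell_j(f):=\brak{\xi_j,f}$. For other $j$ put $\ell_j=0$. By \eqref{good.eq}, $\norm{\xi_j-v_j\varphi_j}\le b/8$. Hence $\norm{\xi_j}\le2$ and $\norm{\ell_j}\le2a_j$, and Lemma~\ref{window.lemma} gives $\abs{\brak{\xi_j,\varphi_j}}\ge b/8$. Since $\ell_j(f)=c_j(f)\brak{\xi_j,\varphi_j}+\brak{\xi_j,r_jf}$ on $\Lambda'$, we obtain for small $h$
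\[
\Big(\sum_j\abs{\ell_j(f)}^2\Big)^{1/2}\ge\Big(\frac{b^2}{16\sqrt3}-2\vep\Big)\norm f\ge\frac{b^2}{32}\norm f .
\]
Apply Lemma~\ref{select.lemma} to these $\ell_j$ with $p_j=a_j^2$, and define $W_S$ as before. Then $\sum_SW_S\ge c^m$ on $\mathcal E$. By Cauchy--Schwarz and Hadamard's inequality, admissible sets satisfy
\begin{equation}\label{adm2.eq}
\sum_{j\in S}a_j\norm{\phi_j}\le C_2m^{3/2},\qquad\sqrt{W_S}\le\prod_{j\in S}2a_j .
\end{equation}

Put $\theta=(2C_2m^{3/2})^{-1}$. By \eqref{good.eq}, $\xi_j$ belongs to the nonrandom set $\{v_ju:\norm u_j\le2/\vep_1\}$. By Lemma~\ref{approx.lemma}(b), this set lies within $\theta/4$ of a ball of fixed radius in a space of dimension at most $Ch^{-1}m^3\le Cm^3\log m$. It can therefore be cut into $L$ Borel pieces of diameter at most $\theta$, where $L$ depends on $m$ but not on $h$. We classify $\omega$ by the pieces that contain the $\xi_j$, $j\in S$.

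Let $\omega,\omega'$ be in the same class, and let $M$ be the norm of the functional $\sum_{j\in S}\Delta_j\overline{c_j(e)}\,\ell_j'$ on $F'$. Evaluating on $\phi_j'$ gives $\abs{\Delta_jc_j(e)}\le M\norm{\phi_j'}$. By \eqref{basic.eq} with $\psi=e$,
\[
\Big|\sum_{j\in S}\Delta_j\overline{c_j(e)}\brak{\xi_j,f'}\Big|\le2\delta\norm e\norm{f'},\qquad f'\in F' .
\]
Also $\abs{\brak{\xi_j-\xi_j',f'}}\le\theta a_j'\norm{f'}$. With \eqref{adm2.eq} this yields
\[
M\le2\delta\norm e+\theta M\sum_{j\in S}a_j'\norm{\phi_j'}\le2\delta\norm e+\tfrac12M .
\]
So $M\le C\sqrt m\,\delta$, and $a_ja_j'\abs{\Delta_j}\le2Ma_j'\norm{\phi_j'}\le Cm^2\delta$. Multiplying over $j\in S$ and using \eqref{adm2.eq} gives \eqref{twopoint.eq} with $\rho=Cm^2\delta$. Lemma~\ref{average.lemma} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{minami.thm}]
Put $x=h^{-1}\abs\Lambda\abs I$. If $\abs I=2\delta\le c'h$ with $c'$ small, then $\gamma^*\le\kappa h$ for small $h$, and (G) says that $\mathcal G$ always holds. Proposition~\ref{core.prop} gives
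\begin{equation}\label{tail.eq}
\bbP(N\ge m)\le(K_m'x)^m/m!,
\end{equation}
and Lemma~\ref{decomp.lemma} gives $N\le\abs\Lambda$. For longer intervals, subdivision gives $N\le2x/c'$ for every $\omega$. Since $1_{\{N\ge m\}}\le N^m/m!$, the bound \eqref{tail.eq} holds for all $I$ once the constants are enlarged to at least $2/c'$.

It remains to pass to moments. The case $m=1$ follows from Theorem~\ref{wegner.thm}. Let $m\ge2$ and $y=\max\{K_m',K_{3m}'\}\,x$, and suppose first that $y\le m$. Cutting $I$ into $k$ equal parts, we get
\[
\bbP(N\ge3mk)\le k\,\frac{(y/k)^{3m}}{(3m)!}\le k^{1-3m}\Big(\frac ym\Big)^m .
\]
Therefore
\[
\bbE\big[N^m1_{\{N\ge m\}}\big]\le(3m)^m\frac{y^m}{m!}+\sum_{k\ge1}(6mk)^mk^{1-3m}\Big(\frac ym\Big)^m\le(21y)^m ,
\]
and this bounds the factorial moment. If $y>m$, cut $I$ into $\lceil y/m\rceil\le2y/m$ equal parts. By the last display the count in each part has $L^m(\bbP)$ norm at most $22m$, so $\bbE N^m\le(44y)^m$. When $3m\le\eta^{-1/4}$, the constants used are independent of $m$.
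\end{proof}

\begin{proof}[Proof of Theorem~\ref{reduce.thm}]
Let the closure of $I$ be $[\mu\pm\delta]$. Choose $c$ and $C$ so that $\gamma\le b/4$, $\delta+\eta\le b^2/4$, and $I^*$ contains both $[\mu\pm\gamma^*]$ and $[\mu\pm2(\delta+\eta)/b^2]$. The upper bound follows from Proposition~\ref{core.prop} with $m=2$, since $\bbP(\mathcal G^c)\le\abs\Lambda\,\bbP(N_0(I^*)\ge2)$. By Lemma~\ref{lower.lemma}, $N_\Lambda(I^*)\ge\sum_jN_j(I)$. The lower bound follows from independence and the inequality $1-(1-p)^k\ge\frac12\min\{1,kp\}$.
\end{proof}

\section{Additional estimates}\label{additional.sec}

\subsection{The density of states}

Let $\square_j$ be the unit square centered at $j$. Write $H^\Lambda$ for $H_\omega-B_n$, where $\Lambda=\Z^2$ is now allowed. The density of states measure is $\nu(f):=\bbE\tr\big(1_{\square_0}f(H^{\Z^2})1_{\square_0}\big)$.

\begin{corollary}\label{dos.cor}
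On $h<\abs\mu\le1$, the measure $\nu$ has a density bounded by $C\norm g_\infty(h\abs\mu)^{-1}$. For Lipschitz $v_0$ the same holds on $C_0h^2<\abs\mu\le1$.
\end{corollary}

\begin{proof}
Let $f\ge0$ be continuous with compact support. By magnetic translation,
\[
\bbE\tr f(H^\Lambda)\ge\sum_{j\in\Lambda}\bbE\tr\big(1_{\square_0}f(H^{\Lambda-j})1_{\square_0}\big).
\]
Along any sequence in which $\Lambda-j$ exhausts $\Z^2$, strong resolvent convergence and Fatou's lemma show that the lower limit of the summand is at least $\nu(f)$. Hence $\nu(f)\le\liminf\abs\Lambda^{-1}\bbE\tr f(H^\Lambda)$ along growing squares. Now apply Theorem~\ref{wegner.thm}.
\end{proof}

\subsection{Potentials without compact support}\label{long.sec}

The version of Wang's estimate in \cite[Theorem~5.3]{BEH} allows Schwartz potentials. Its factor $\abs\Lambda^2$ can also be reduced to $\abs\Lambda$.

\begin{proposition}
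Replace the support assumption on $v_0$ by $\sum_k\sup_{\square_k}\abs{v_0}<\infty$. For $h<b_0$ and Borel sets $I\subset J_{b_0}$,
\[
\bbE N_\Lambda(I)\le C(n,v_0,b_0)\norm g_\infty h^{-1}\abs\Lambda\abs I .
\]
\end{proposition}

\begin{proof}
Let $\beta_k=\sup_{\square_k}\abs{v_0}$. Choose summable $w_k>0$ with $w_k\ge\beta_k$ and $\beta_k/w_k\to0$. We repeat the proof of Theorem~\ref{wegner.thm} with $R=1$ in \eqref{local.eq} and
\[
\fm_j(\psi):=\sum_kw_k\norm\psi_{j+k}^2,\qquad f:=\fm_j(\psi)^{-1/2}\abs{v_j}^{1/2}\psi .
\]
Again $\sum_j\fm_j(\psi)\le C_1$ and $\norm f\le1$. Lemma~\ref{count.lemma} is applied with $v=\sgn v_j$, $\alpha=b_0/4C_1$ and a fixed small $\theta$. On the squares $\square_{j+k}$ with $\beta_k\le\theta^2w_k$, approximate $f$ by zero. On the finitely many other squares, use Lemma~\ref{approx.lemma}(b) and multiply by $\abs{v_j}^{1/2}$. This puts every $f$ within $\theta$ of one space of dimension at most $C/h$. The rest of the proof is unchanged.
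\end{proof}

\subsection{From one site to many}

\begin{corollary}\label{onesite.cor}
Let $v_0$ be separated and $g\ge g_0>0$ on $[-1,1]$. Suppose that $\bbP(N_0(I)\ge2)\le C'h^{-2}\abs I^2$ for all small $h$ and all intervals $I\subset J_{b_0/2}$. Then $\bbP(N_\Lambda(I)\ge2)\le Ch^{-2}\abs\Lambda^2\abs I^2$ for all small $h$, all $\Lambda$ and all intervals $I\subset J_{b_0}$.
\end{corollary}

\begin{proof}
We may assume $\abs I\le h$ and apply Theorem~\ref{reduce.thm}. Any part of the intervals below that lies outside $[-1,1]$ contains no spectrum and can be discarded. If $\abs I\ge e^{-c/h}$, then $\abs{I^*}\le2C\abs I$ and the hypothesis bounds the single-site term.

Otherwise that term vanishes. Indeed, suppose $N_0(I^*)\ge2$ for one value of $\omega_0$. Then the concentric interval of length $3\abs{I^*}$ contains two eigenvalues with probability at least $g_0\abs{I^*}$. This gives $g_0\le9C'h^{-2}\abs{I^*}$, which is false for small $h$.
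\end{proof}

\appendix

\section{Radial potentials in the lowest Landau band}\label{radial.sec}

Let $n=0$ and $t=\abs x^2/2h$. A potential $f(\abs x^2)$ commutes with rotations. For each $k\ge0$ there is an angular momentum sector on which $D$ has the simple eigenvalues $2l/h$, $l\ge0$, with eigenfunctions $L_l^{(k)}(t)u_k$. Here $u_k\in\ran P$ is normalized. Under the measure $\abs{u_k}^2dx$, the variable $t$ has the law of a random variable $X_k$ with density $t^ke^{-t}/k!$. In this appendix $\mathsf E$ denotes expectation for these variables. The eigenvalues of $Pf(\abs x^2)P$ are
\[
\tau_k=\mathsf E f(2hX_k).
\]

\subsection{Sign-changing potentials with a gap}

Let $0\le f\le1$ be smooth, with $f'<0$ on $[0,\frac1{64})$ and $f=0$ beyond. Integration by parts gives
\[
\tau_k-\tau_{k+1}=-2h\,\mathsf Ef'(2hX_{k+1})>0 .
\]
If $\tau_{k+1}\ge b$, then $f(2hX_{k+1})\ge b/2$ with probability at least $b/2$. Since $-f'$ is bounded below on $\{f\ge b/2\}$, we get $\tau_k-\tau_{k+1}\ge c(b)h$.

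Take two such functions $f_\pm$, let $x_0=(\frac14,0)$, and put
\[
v_0(x)=f_+(\abs{x-x_0}^2)-f_-(\abs{x+x_0}^2).
\]
Then $T=T_+-T_-$, where $T_\pm\ge0$ have the spectra just described. The Gaussian decay of the kernel of $P$ gives $\norm{T_+T_-}=O(e^{-c/h})$. Since
\[
\big\Vert\,\abs T-(T_++T_-)\big\Vert\le\big\Vert T^2-(T_++T_-)^2\big\Vert^{1/2},
\]
the positive and negative parts of $T$ equal $T_\pm$ up to exponentially small errors. By min-max and Lemma~\ref{toeplitz.lemma}, this $v_0$ satisfies (G) for every $b_0>0$.

\subsection{Sharpness}

\begin{remark}\label{order.rem}
Let $v_0=b\,1_{\{\abs x\le1/4\}}$ with $4h\le b\le1$, and $g\equiv\frac12$. By Markov's inequality, $\norm{(v_0-b)u_k}\le b/4$ when $k+1\le(512h)^{-1}$. For $\omega_0\ge\frac12$, each of these sectors therefore contributes an eigenvalue in $[b/4,b]$. So $\bbE N_0([b/4,b])\ge c/h$ for small $h$, uniformly in $b$. This matches \eqref{wegner.eq}.
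\end{remark}

\begin{proof}[Proof of Proposition~\ref{sharp.prop}]
(a) Let $v_0=f(\abs x^2)$ with $\abs f\le1$ and $\supp f\subset[0,\frac15]$. Put $\rho_0=\frac1{10}$. On $[\rho_0\pm\frac1{20}]$ take $f(\rho)=\rho-\rho_0$ for the smooth example, and $f(\rho)=\sgn(\rho-\rho_0)$ for the bounded one. Elsewhere let $f$ be smooth.

Let $\lambda(s)$ be the lowest eigenvalue of $D+sv_0$ in sector $k$, for $0\le s\le1$. It is simple, and second-order perturbation theory gives $\abs{\lambda''}\le2$ for $h\le\frac12$. Put $w=Qv_0u_k$ and $q=\brak{w,D^{-1}w}\le h/2$. On $\ran Q$, the operator $Q(D+sv_0-\lambda(s))Q$ lies between $(1-h)D$ and $(1+h)D$. The Schur complement formula therefore gives
\begin{equation}\label{schur.eq}
\lambda(s)=s\tau_k-s^2q\,(1+O(h)).
\end{equation}

Let $k$ be large, and vary $h$ so that $2h(k+1)$ runs through $[\rho_0\pm\frac1{40}]$. At the two ends, $\tau_k$ tends to limits of opposite signs as $k\to\infty$. So $\lambda(1)=\tau_k+O(h)$ changes sign. It is continuous in $h$, because in the variable $t$ the operator $hD$ is fixed with compact resolvent and $f(2ht)$ is strongly continuous. Choose $h=h_k$ with $\lambda(1)=0$. Then \eqref{schur.eq} becomes
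\[
\lambda(s)=q\,\big(s-s^2+O(h)\big).
\]

To bound $q$ from below, let $Y=(X_k-k-1)/\sqrt{k+1}$. Its moments are bounded in $k$, and it converges in law to a standard Gaussian. The function $(t-k-1)u_k/\sqrt{k+1}$ is a normalized eigenfunction of $D$ with eigenvalue $2/h$, so
\[
q\ge\tfrac h2\big(\mathsf E[Yf(2hX_k)]\big)^2 .
\]
In the smooth example the expectation is $2h\sqrt{k+1}+O(k^{-2})$, and $q\ge ch^2$. In the bounded example, $\tau_k=O(h)$ forces the jump of $f$ to lie at $Y=o(1)$. The expectation then tends to $\sqrt{2/\pi}$, and $q\ge ch$.

Thus $\lambda$ attains its maximum $\mu_h=q(\frac14+O(h))$ at a point $s_*=\frac12+o(1)$, and $\mu_h$ lies in the stated range. Since $\mu_h-(s-s_*)^2\le\lambda(s)\le\mu_h$, we have $N_0([\mu_h\pm\delta])\ge1$ whenever $\abs{\omega_0-s_*}\le\sqrt\delta$. This proves the first assertion. Lemma~\ref{lower.lemma} with $\delta=\eta$ then gives $\bbE N_\Lambda(I_h)\ge\abs\Lambda\sqrt\eta$ for $I_h=[\mu_h\pm4\eta/\mu_h^2]$, which proves the second.

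(b) Let $0\le w\le1$ be smooth, radial, equal to $1$ near $0$ and supported in $\abs x\le\frac18$. Put $v_0=w(\cdot-x_0)+w(\cdot+x_0)$. Since $\norm{(w-1)u_0}\to0$, the operator $D+\frac12w$ has an eigenvalue $\mu_h\to\frac12$. If $\abs{\omega_j-\frac12}\le\delta$, then each of the two bumps at $j$, taken alone, has an eigenvalue in $[\mu_h\pm\delta]$. For small $\delta\ge\eta$, Lemma~\ref{lower.lemma} applied to all $2\abs\Lambda$ bumps gives $N_\Lambda([\mu_h\pm20\delta])\ge2$. The probability that $\abs{\omega_j-\frac12}\le\delta$ for some $j\in\Lambda$ is at least $\frac12\min\{1,\abs\Lambda\delta\}$.
\end{proof}

\end{document}
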